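\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Fc}{\mathcal{F}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Stability of Verlinde bundles]{Stability of Verlinde Bundles on Families of Hypersurfaces and Complete Intersections}
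\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

This paper determines when the natural vector bundles on spaces of hypersurfaces, and on spaces of complete intersections, are slope stable.

Let $S=\cc[x_0,\dots,x_n]$ with $n\ge 2$, and let $|\Oc_{\pp^n}(d)|$ be the projective space of hypersurfaces of degree $d$ in $\pp^n$. Pushing $\Oc(k)$ forward from the universal hypersurface gives the \textit{Verlinde bundle} $\Vc_k$, which has fiber $H^0(D,\Oc_D(k))$ at a hypersurface $D$. Multiplication of polynomials presents it as a Steiner bundle:
\[
0\to S_{k-d}\otimes\Oc(-1)\to S_k\otimes\Oc\to\Vc_k\to 0 .
\]
For binary forms this presentation defines the bundles of Schwarzenberger \cite{Sch,DK}. Arrondo \cite{Ar} studied the analogous bundles attached to arbitrary multiplication maps. We take the name from Marigliano \cite{Ma}, who studied the splitting types of $\Vc_k$ and computed the class of the jumping lines of $\Vc_{d+1}$ for $n\le 3$.

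Stability is known for several neighboring classes of bundles. Bohnhorst and Spindler \cite{BS} proved it for Steiner bundles whose rank equals the dimension of the base, which covers binary forms. Building on work of Huizenga \cite{Hu}, Coskun, Huizenga and Smith \cite{CHS} determined when a \textit{general} Steiner bundle is stable. Stapleton \cite{St} treated the tautological bundles on Hilbert schemes of points on a surface. None of these results applies to $\Vc_k$ in general, because its matrix is very special and its rank is unrelated to the dimension of the base. Outside of special cases, such as $d=1$ or $k=d$ where $\Vc_k$ is homogeneous, the stability question appears to have been open. Our first theorem answers it in all degrees.

\begin{theoremalpha}\label{A}
For all $n\ge 2$, $d\ge 1$ and $k\ge d$, the Verlinde bundle $\Vc_k$ on $|\Oc_{\pp^n}(d)|$ is slope stable.
\end{theoremalpha}

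\noindent The range is sharp, since $\Vc_k$ is a trivial bundle for $k<d$.

Next we allow several equations. Fix positive integers $d_1,\dots,d_s$, not necessarily distinct, and positive integers $c_1,\dots,c_s$ with $c=\sum c_j\le n$. A point of
\[
B=\Gr(c_1,S_{d_1})\times\dots\times\Gr(c_s,S_{d_s})
\]
is a collection of subspaces of $S$, and so it generates an ideal $I$. Away from a subset of codimension at least two, $I$ is a complete intersection of codimension $c$, and the spaces $(S/I)_k$ are the fibers of a vector bundle $\Vc_k$. If $c<n$, these are the spaces of sections of $\Oc(k)$ on the complete intersections.

\begin{theoremalpha}\label{B}
If $k\ge\min_j d_j$, then $\Vc_k$ is slope stable with respect to every ample divisor on $B$.
\end{theoremalpha}

\noindent Again $\Vc_k$ is trivial for smaller $k$. Taking $k=\sum c_jd_j-n-1$ shows that the Hodge bundle of canonical forms of a universal complete intersection of positive dimension is either trivial or stable.

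Our last result replaces $\pp^n$ by other varieties. Following Harris \cite{Harris}, we consider varieties whose curve sections have the largest possible genus. For us, a \textit{Castelnuovo variety} is an integral, nondegenerate, arithmetically Cohen--Macaulay variety of codimension $c\ge1$ whose $h$-vector has the form $(1,c,\dots,c,\varepsilon)$ with $0\le\varepsilon\le c$.

\begin{theoremalpha}\label{C}
Let $X$ be a Castelnuovo variety of dimension at least two. For every $k\ge1$, the bundle on $|\Oc_X(1)|$ with fiber $H^0(D,\Oc_D(k))$ at $D$ is slope stable.
\end{theoremalpha}

\noindent This applies to all integral hypersurfaces, to varieties of minimal degree, and to del Pezzo varieties. By \cite{SD} it also applies to a K3 surface embedded by any very ample line bundle $L$, where the $h$-vector is $(1,c,c,1)$. Thus all the pluricanonical Hodge bundles of the family of curves over $|L|$ are stable.

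The three theorems come from one criterion. To a subsheaf of $\Vc_k$ and a general pencil $\langle f,g\rangle$ we attach a graded subspace of the coordinate ring of the base locus, and this subspace bounds the degree of the subsheaf. Moving $g$ shows that the subspace is closed under multiplication by forms of degree $d$. This step is in the spirit of the Grauert--M\"ulich theorem \cite[Ch.~II, \S2]{OSS}. It then remains to show that an ideal fills a growing proportion of the ring as the degree rises. That is a linear version of the normalized matching property of ranked posets, and we obtain it by adapting the product theorem of Harper \cite{Harper} and Hsieh--Kleitman \cite{HK}. To combine the factors of $B$ we write the polarization as a sum of curve classes, as in \cite[\S3]{St}.

Section \ref{Sec1} contains the criterion and the proof of Theorem \ref{A}. Theorems \ref{B} and \ref{C} are proved in Section \ref{Sec2}. The growth estimates used in both sections are established in Section \ref{Sec3}, which does not depend on them.

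The ground field is $\cc$, and $\pp(W)$ is the space of lines in $W$. Let $Y$ be a smooth projective variety with an ample class $H$, and let $\Vc$ be a vector bundle defined outside a closed subset of codimension at least two. Its \textit{slope} is
\[
\mu_H(\Vc)=\frac{c_1(\Vc)\cdot H^{\dim Y-1}}{\rk\Vc}.
\]
It is \textit{slope stable} if $\mu_H(\Fc)<\mu_H(\Vc)$ whenever $\Fc\subset\Vc$ and $0<\rk\Fc<\rk\Vc$. It suffices to test saturated subsheaves, and these are subbundles outside codimension two.

\section{Stability of Verlinde Bundles}\label{Sec1}

This section reduces stability to a statement about ideals, and deduces Theorem \ref{A} with $\pp^n$ replaced by a general complete intersection. We first fix notation.

A \textit{standard algebra} is a graded quotient of a polynomial ring over $\cc$ whose variables have degree one. Let $R$ be a standard algebra such that a general pair $f,g\in R_d$ is a regular sequence. On $\pp(R_d)$ we set
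\[
\Vc_k(R,d)=\coker\big(R_{k-d}\otimes\Oc(-1)\to R_k\otimes\Oc\big).
\]
Its fiber at $[f]$ is $(R/f)_k$, and it is a vector bundle on the open set of nonzerodivisors. That open set contains a general line, so its complement has codimension at least two.

\begin{definition}
Let $A$ be a standard algebra. If $A_i\neq0$, the \textit{density} of a subspace $U\subset A_i$ is $\delta(U)=\dim U/\dim A_i$. We say $A$ has \textit{normalized matching in degree $i$} if either $A_{i+1}=0$ or
\[
\delta(A_1U)\ge\delta(U)\quad\text{for all subspaces }U\subset A_i .
\]
The matching is \textit{strict} if $A_{i+1}\ne0$ and equality holds only for $U=0$ and $U=A_i$. When no degree is named, we mean all degrees.
\end{definition}

The degree of a subbundle on a pencil can be bounded in terms of a single fiber.

\begin{lemma}\label{pencil}
Let $f,g\in R_d$ be a regular sequence spanning a line $\ell\subset\pp(R_d)$. Put $\Vc=\Vc_k(R,d)$ and $A=R/(f,g)$. Then
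\[
\Vc|_\ell\cong\bigoplus_{j\ge0}A_{k-jd}\otimes\Oc_\ell(j).
\]
If $\Fc\subset\Vc|_\ell$ is a subbundle with fiber $U\subset(R/f)_k$ at $[f]$, then
\[
\deg\Fc\le\sum_{j\ge1}\dim\big(U\cap g^j(R/f)_{k-jd}\big).
\]
\end{lemma}

\begin{proof}
Lift $A$ to a graded subspace of $R$. Since $f,g$ is a regular sequence, $R\cong A\otimes\cc[f,g]$ as a graded $\cc[f,g]$-module. So on $\ell$ the map defining $\Vc$ is the direct sum over $j$ of the multiplication maps
\[
\Sym^{j-1}\langle f,g\rangle\otimes\Oc_\ell(-1)\to\Sym^j\langle f,g\rangle\otimes\Oc_\ell,
\]
each tensored with $A_{k-jd}$. The displayed map has cokernel $\Oc_\ell(j)$, which gives the splitting.

Let $\Vc^j$ be the sum of the summands $A_{k-id}\otimes\Oc_\ell(i)$ with $i\ge j$. Its fiber at $[f]$ is $g^j(R/f)_{k-jd}$. Let $\Fc^j=\Fc\cap\Vc^j$ and $r_j=\rk\Fc^j$. The quotient $\Fc^j/\Fc^{j+1}$ embeds in a sum of copies of $\Oc_\ell(j)$, so
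\[
\deg\Fc\le\sum_{j\ge0}j(r_j-r_{j+1})=\sum_{j\ge1}r_j .
\]
Finally, $\Fc^j$ is saturated in $\Fc$, so its fiber at $[f]$ injects into $U\cap g^j(R/f)_{k-jd}$.
\end{proof}

The subspace $U$ does not depend on $g$, and we now exploit this. Fix $f$ so that $f,g$ is a regular sequence for general $g$, and fix any subspace $U\subset(R/f)_k$. Define
\[
K_j=\{p\in(R/f)_{k-jd}\mid g^jp\in U\},
\]
and let $N_j$ be the image of $K_j$ in $A_{k-jd}$. The kernel of $K_j\to N_j$ is $gK_{j+1}$, and $g$ is a nonzerodivisor on $R/f$. Hence $\dim N_j=\dim K_j-\dim K_{j+1}$, which gives
\begin{equation}\label{sums}
\dim U=\sum_{j\ge0}\dim N_j,\qquad
\sum_{j\ge1}\dim\big(U\cap g^j(R/f)_{k-jd}\big)=\sum_{j\ge0}j\dim N_j .
\end{equation}

\begin{lemma}\label{ideal}
If $g$ is general with respect to $f$ and $U$, then $A_d\cdot N_j\subset N_{j-1}$ for all $j\ge1$.
\end{lemma}

\begin{proof}
The space $K_j$ is the kernel of a linear map that depends polynomially on $g$. So over a dense open subset of $R_d$ the spaces $K_j$ form a vector bundle. Take $g$ in the intersection of these finitely many open sets, and let $p\in K_j$ and $w\in R_d$. There is a holomorphic arc $p(t)$ in $(R/f)_{k-jd}$ with $p(0)=p$ and
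\[
(g+tw)^jp(t)\in U
\]
for small $t$. Differentiating at $t=0$ gives
\[
g^{j-1}\big(jwp+gp'(0)\big)\in U .
\]
Thus $jwp+gp'(0)\in K_{j-1}$, and its class in $A$ is $j$ times the class of $wp$.
\end{proof}

Together the two lemmas give the criterion.

\begin{proposition}\label{criterion}
Write $k=md+a$ with $m\ge1$ and $0\le a<d$. Suppose that a general pair $f,g\in R_d$ is a regular sequence, and that for a general pair the algebra $A=R/(f,g)$ satisfies:
\begin{enumerate}
\item $A$ has normalized matching in all degrees less than $k$;
\item either $a=0$, or $A_{a+d}\ne0$ and the matching is strict in degree $a$.
\end{enumerate}
Then $\Vc_k(R,d)$ is slope stable.
\end{proposition}

\begin{proof}
Let $\Fc$ be a saturated subsheaf of $\Vc=\Vc_k(R,d)$ with $0<\rk\Fc<\rk\Vc$. Choose $f$ general and let $U$ be the fiber of $\Fc$ at $[f]$. Then choose $g$ general. The line through $[f]$ and $[g]$ misses any given closed set of codimension two not containing $[f]$, so we may assume $\Fc$ is a subbundle along it.

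Put $w_j=\dim A_{k-jd}$. As $A$ is standard, the indices $j\ge0$ with $w_j\ne0$ form an interval ending at $m$. All sums below run over this interval. Let $\delta_j=\delta(N_j)$. By Lemma \ref{pencil} and \eqref{sums},
\[
\rk\Vc=\sum w_j,\quad\deg\Vc=\sum jw_j,\quad\rk\Fc=\sum w_j\delta_j,\quad\deg\Fc\le\sum jw_j\delta_j .
\]
Therefore
\begin{equation}\label{cheb}
\rk\Fc\cdot\deg\Vc-\rk\Vc\cdot\deg\Fc\ \ge\ \sum_{i<j}(j-i)\,w_iw_j\,(\delta_i-\delta_j).
\end{equation}
Lemma \ref{ideal} and $d$ applications of (1) give
\[
\delta_{j-1}\ge\delta(A_dN_j)\ge\delta_j
\]
for consecutive indices in the interval. So every term on the right of \eqref{cheb} is nonnegative.

Suppose that all of these terms vanish. Then every $\delta_j$ equals $\rk\Fc/\rk\Vc$, so $N_m$ is a proper nonzero subspace of $A_a$. This is impossible if $a=0$. If $a>0$, then (2) shows that $m-1$ lies in the interval and that
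\[
\delta_{m-1}\ge\delta(A_dN_m)\ge\delta(A_1N_m)>\delta_m,
\]
which is again a contradiction. Hence the right side of \eqref{cheb} is positive, and $\Fc$ has smaller slope than $\Vc$.
\end{proof}

For complete intersections the hypotheses are supplied by Proposition \ref{generic}, whose proof is postponed to Section \ref{Sec3}. Theorem \ref{A} is the case $r=0$ of the following statement.

\begin{theorem}\label{Agen}
Fix $k\ge d\ge1$. Let $R=S/(F_1,\dots,F_r)$, where $0\le r\le n-1$ and the $F_i$ are general forms of given positive degrees. Then $\Vc_k(R,d)$ is slope stable.
\end{theorem}

\begin{proof}
Since $r+2\le n+1$, the forms $F_1,\dots,F_r,f,g$ are a regular sequence when they are all general. By Proposition \ref{generic}, condition (1) of Proposition \ref{criterion} holds. If $d=1$ then $a=0$, so (2) holds. If $d\ge2$ and at most $n-2$ of the $F_i$ are linear, then (2) also follows from Proposition \ref{generic}, because $a\le d-1$.

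In the remaining case $r=n-1$ and all the $F_i$ are linear, so $R$ is a polynomial ring in two variables. Then $\Vc_k(R,d)$ is a Steiner bundle of rank $d$ on $\pp^d$. Every vector bundle of rank $d$ on $\pp^d$ that is the cokernel of an injection $\Oc(-1)^{t}\to\Oc^{t+d}$ with $t\ge1$ is slope stable \cite{BS}.
\end{proof}

\section{Complete Intersections and Castelnuovo Varieties}\label{Sec2}

We now apply the results of Section \ref{Sec1} to two further families. For complete intersections we vary one equation at a time. For Castelnuovo varieties we check the criterion on a zero-dimensional linear section.

\subsection{Varying all the equations}
Let $B$ be the product of Grassmannians from the introduction. Write $\sigma_j$ for the pullback of the Pl\"ucker class of the $j$th factor, and $\ell_j$ for the class of a line in that factor. These are dual bases of the divisor classes and the curve classes on $B$. A line of class $\ell_j$ is obtained by fixing $c-1$ of the equations, say $F_1,\dots,F_{c-1}$, and letting the last one move in a pencil $\langle f,g\rangle\subset S_{d_j}$.

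Let $B^\circ\subset B$ be the open set where the $c$ equations form a regular sequence. Since $c+1\le n+1$, a general line of each class $\ell_j$ lies in $B^\circ$. A nonzero effective divisor has nonzero degree on some $\ell_j$, so $B\setminus B^\circ$ has codimension at least two. The bundle $\Vc_k$ is the quotient of $S_k\otimes\Oc_{B^\circ}$ with fibers $(S/I)_k$.

\begin{proof}[Proof of Theorem \ref{B}]
Let $\Fc\subset\Vc_k$ be a saturated subsheaf with $0<\rk\Fc<\rk\Vc_k$. Choose a closed set $Z\supset B\setminus B^\circ$ of codimension at least two outside of which $\Fc$ is a subbundle. Put
\[
\Delta=\frac{c_1(\Vc_k)}{\rk\Vc_k}-\frac{c_1(\Fc)}{\rk\Fc}.
\]

Fix $j$ and write $d=d_j$. Take general forms $F_1,\dots,F_{c-1},f,g$ defining a line $\ell$ of class $\ell_j$, and let $R=S/(F_1,\dots,F_{c-1})$. As $B$ is homogeneous, $\ell$ misses $Z$. If $d>k$, then $\Vc_k|_\ell=R_k\otimes\Oc_\ell$ is trivial, so $\Delta\cdot\ell_j\ge0$.

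Suppose $d\le k$. Extend $\langle f,g\rangle$ to a subspace $W\subset S_d$ that maps isomorphically onto $R_d$. Letting the last equation move in $W$ gives an embedding
\[
\pp(R_d)\cong\pp(W)\hookrightarrow B,
\]
under which $\Vc_k$ restricts to $\Vc_k(R,d)$ and lines have class $\ell_j$. The set $Z\cap\pp(W)$ misses the line $\ell$, so it has codimension at least two in $\pp(W)$. Outside this set, $\Fc$ restricts to a subbundle of $\Vc_k(R,d)$. Theorem \ref{Agen} now gives $\Delta\cdot\ell_j>0$.

Finally, let $H$ be ample on $B$. Then
\[
H^{\dim B-1}=\sum_j\big(H^{\dim B-1}\cdot\sigma_j\big)\,\ell_j,
\]
and all the coefficients are positive. At least one $d_j$ is at most $k$, so $\Delta\cdot H^{\dim B-1}>0$.
\end{proof}

\subsection{Castelnuovo varieties}
A finite set $\Gamma\subset\pp^c$ is in \textit{uniform position} if any two subsets of the same size have the same Hilbert function. If $h$ is the Hilbert function of $\Gamma$, then any $b$ of its points impose $\min(b,h_i)$ conditions on forms of degree $i$. A general zero-dimensional linear section of an integral nondegenerate variety is reduced, spans its linear space, and is in uniform position \cite[Ch.~III, \S1]{ACGH}.

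\begin{lemma}\label{points}
Let $\Gamma$ be a set of $e$ points in uniform position spanning $\pp^c$, with coordinate ring $T$ and Hilbert function $h$. If $h_{i+1}\le h_i+c$, then $T$ has normalized matching in degree $i$.
\end{lemma}

\begin{proof}
Dividing by a linear form with no zero on $\Gamma$, we regard elements of $T$ as functions on $\Gamma$. Let $U\subset T_i$ have dimension $u>0$. Let $t$ be the size of its support, that is, of the set of points at which some element of $U$ is nonzero. We claim that
\begin{equation}\label{castel}
\dim T_1U\ge\min(t,u+c).
\end{equation}
This is Castelnuovo's classical argument. Choose a set $\Sigma$ of $u$ points such that $U\to\cc^\Sigma$ is bijective, and a set $\Sigma'$ of $\min(t-u,c)$ further points of the support. Any $c+1$ points of $\Gamma$ are linearly independent. So for $p\in\Sigma$ there is a linear form vanishing on $\Sigma'$ but not at $p$. Multiplying it by a suitable element of $U$ gives a function whose support meets $\Sigma\cup\Sigma'$ exactly in $p$. In the same way, for $q\in\Sigma'$ there is a function in $T_1U$ whose support meets $\Sigma'$ exactly in $q$. These functions are linearly independent, which proves \eqref{castel}.

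It remains to compare both terms of the minimum with $u$. Since $u\le h_i$,
\[
\frac{u+c}{h_{i+1}}\ge\frac{u+c}{h_i+c}\ge\frac{u}{h_i}.
\]
The nonzero space $U$ vanishes at $e-t$ points, so uniform position gives $u\le h_i-(e-t)$. As $h_i$ and $h_{i+1}$ are at most $e$,
\[
\frac{t}{h_{i+1}}\ge 1-\frac{e-t}{e}\ge1-\frac{e-t}{h_i}\ge\frac{u}{h_i}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $R$ be the coordinate ring of $X$, and let $\nu=\dim X$. Since $R$ is Cohen--Macaulay of dimension at least three, $(R/f)_k=H^0(D,\Oc_D(k))$ for every hyperplane section $D=\{f=0\}$. So the bundle in question is $\Vc_k(R,1)$. By Proposition \ref{criterion} with $a=0$, it suffices to show that $A=R/(f,g)$ has normalized matching for general linear forms $f,g$.

Complete $f,g$ to a general sequence of linear forms $f,g,l_3,\dots,l_\nu$. This sequence is regular, and $T=A/(l_3,\dots,l_\nu)$ is the coordinate ring of a set of points in uniform position in $\pp^c$. The Hilbert function of $T$ starts at $1$ and has successive differences $c,\dots,c,\varepsilon,0,\dots$. By Lemma \ref{points}, $T$ has normalized matching. Its Hilbert function is positive and concave, hence log-concave. Lemma \ref{product} below then shows that $T[z_3,\dots,z_\nu]$ has normalized matching.

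Filter $A$ by the powers of the ideal $(l_3,\dots,l_\nu)$. As this ideal is generated by a regular sequence, $\gr A\cong T[z_3,\dots,z_\nu]$. Passing to $\gr$ preserves the dimensions of subspaces, and for $U\subset A_i$ we have
\[
\gr(A_1U)\supset(\gr A)_1\cdot\gr U,
\]
where $\gr A$ is graded by total degree. So $A$ has normalized matching as well.
\end{proof}

\section{Growth of Ideals}\label{Sec3}

It remains to prove normalized matching for general complete intersections. We adjoin one variable at a time to reach the monomial complete intersections, and then deform. The first lemma is a linear form of a case of the theorem of Harper \cite{Harper} and Hsieh--Kleitman \cite{HK}. We prove it with explicit weights, because we also need the cases of equality.

A sequence $h$ is \textit{log-concave} if $h_j^2\ge h_{j-1}h_{j+1}$ for all $j$. We extend Hilbert functions by zero in negative degrees. The Hilbert function of a standard algebra has no internal zeros, so if it is log-concave then
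\begin{equation}\label{lc}
h_sh_{t-1}-h_{s-1}h_t\ge0\qquad\text{for all }s<t .
\end{equation}
More generally, all $2\times2$ minors of the Toeplitz matrix $(h_{v-u})_{u,v}$ are then nonnegative. We use the convention $z^\infty=0$.

\begin{lemma}\label{product}
Let $A'$ be a standard algebra with normalized matching and log-concave Hilbert function $h$. Let $2\le e\le\infty$, and let $A=A'[z]/(z^e)$ have Hilbert function $H$. Then $A$ has normalized matching, and
\begin{equation}\label{CB}
H_j^2-H_{j-1}H_{j+1}\ge h_j^2-h_{j-1}h_{j+1}\qquad\text{for all }j.
\end{equation}
In particular $H$ is log-concave.
\end{lemma}

\begin{proof}
The function $H$ is the convolution of $h$ with the indicator function of $[0,e)$, so its Toeplitz matrix is the product of theirs. Expand the minor with rows $0,1$ and columns $j,j+1$ by the Cauchy--Binet formula. All terms are nonnegative, and one of them is $h_j^2-h_{j-1}h_{j+1}$. This proves \eqref{CB}.

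Now fix $i\ge0$ with $A_{i+1}\ne0$. Let $I=\{j\in\zz\mid 0\le i-j<e\}$ and $I^+=I+1$, so that
\[
A_i=\bigoplus_{j\in I}A'_jz^{i-j},\qquad A_{i+1}=\bigoplus_{j\in I^+}A'_jz^{i+1-j}.
\]
Let $U\subset A_i$ be a subspace. For $j\in I$, let $U_j\subset A'_j$ consist of the $j$th components of those elements of $U$ whose components of index less than $j$ vanish. For $j\in I^+$, define $U_j^+\subset A'_j$ from $A_1U$ in the same way. Then $\dim U=\sum\dim U_j$ and $\dim A_1U=\sum\dim U_j^+$. Multiplication by $z$ and by $A'_1$ gives
\[
U_j^+\supset U_j\quad(j\in I\cap I^+),\qquad U^+_{j+1}\supset A'_1U_j\quad(j\in I).
\]
Write $\delta_j$ and $\delta_j^+$ for the densities of $U_j$ and $U_j^+$. By normalized matching for $A'$,
\begin{equation}\label{mono}
\delta_j^+\ge\delta_j,\qquad\delta_{j+1}^+\ge\delta(A'_1U_j)\ge\delta_j,
\end{equation}
whenever these densities are defined.

To average these inequalities, put
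\[
P_j=\frac1{H_i}\sum_{t\in I,\ t\le j}h_t,\qquad P^+_j=\frac1{H_{i+1}}\sum_{t\in I^+,\ t\le j}h_t,
\]
and define weights $\alpha_j=P_j^+-P_{j-1}$ and $\beta_j=P_j-P_j^+$. They satisfy
\begin{equation}\label{marg}
\alpha_j+\beta_j=P_j-P_{j-1},\qquad\alpha_j+\beta_{j-1}=P_j^+-P_{j-1}^+ .
\end{equation}
We have $\alpha_j=0$ unless $j\in I\cap I^+$, and $\beta_j=0$ unless $j\in I$. Using $H_i=\sum_{t\in I^+}h_{t-1}$ and $H_{i+1}=\sum_{t\in I^+}h_t$, we find
\begin{equation}\label{alpha}
H_iH_{i+1}\,\alpha_j=\sum_{\substack{s,t\in I^+\\ s\le j<t}}\big(h_sh_{t-1}-h_{s-1}h_t\big),
\end{equation}
which is nonnegative by \eqref{lc}. For $j\in I$, let $x=H_iP_j$, $x^+=H_{i+1}P_j^+$ and $y=\sum_{j<t\le i}h_t$. Then $H_i=x+y$ and $H_{i+1}=x^++y+h_{i+1}$. Since $x\ge x^+$ and $x\ge h_j$,
\begin{equation}\label{beta}
H_iH_{i+1}\,\beta_j=(x-x^+)y+xh_{i+1}\ge h_jh_{i+1}\ge0 .
\end{equation}
Thus all the weights are nonnegative. It follows from \eqref{marg} that $\alpha_j>0$ forces $h_j>0$, and that $\beta_j>0$ forces $h_j,h_{j+1}>0$. Omitting the terms of weight zero, \eqref{marg} gives
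\begin{equation}\label{flow}
\delta(A_1U)-\delta(U)=\sum_j\alpha_j(\delta_j^+-\delta_j)+\sum_j\beta_j(\delta_{j+1}^+-\delta_j).
\end{equation}
Each term on the right is nonnegative by \eqref{mono}.
\end{proof}

\begin{lemma}\label{monomial}
Let $A=\cc[z_1,\dots,z_q]/(z_1^{e_1},\dots,z_q^{e_q})$ with all $e_l$ in the range $2\le e_l\le\infty$. Then $A$ has normalized matching. Suppose also that $q\ge2$ and $e_1=e_2=d<\infty$. Then the matching is strict in every degree $i\le d-2$, and also in degree $i=d-1$ if $q\ge3$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{product} by induction, starting from $\cc$.

We prove strictness by induction on $q\ge2$. Write $A=A'[z]/(z^e)$ with $z=z_q$, and keep the notation of the previous proof. In all the cases claimed we have $h_t>0$ for $0\le t\le i+1$. In particular $A_{i+1}\neq 0$. Let $j_0=\max(0,i-e+1)$, so that the nonzero summands of $A_i$ have indices $j_0\le j\le i$. By \eqref{beta}, $\beta_j>0$ for these $j$.

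We claim that $\alpha_j>0$ for $j_0<j\le i$. If $q=2$, then $e=d$ and $i\le d-2$, so $j_0=0$ and $0\in I^+$. The term $(s,t)=(0,j+1)$ of \eqref{alpha} is then positive. If $q\ge3$, we use the term $(s,t)=(j,j+1)$, which equals $h_j^2-h_{j-1}h_{j+1}$. The Hilbert function of $\cc[z_1,z_2]/(z_1^d,z_2^d)$ is $1,2,\dots,d,d-1,\dots,1$, and for it this expression is positive when $0\le j\le d-1$. By \eqref{CB} it remains positive when variables are adjoined. This proves the claim.

Now suppose $\delta(A_1U)=\delta(U)$. Every term of \eqref{flow} vanishes, so
\[
\delta_{j+1}^+=\delta_j\quad(j_0\le j\le i),\qquad\delta_j^+=\delta_j\quad(j_0<j\le i).
\]
Hence $\delta_{j_0}=\dots=\delta_i=\delta(U)$, and it suffices to show that $\delta_{j_0}$ is $0$ or $1$. This is clear if $j_0=0$. If $j_0>0$, then $q\ge3$ and $j_0\le i-1\le d-2$. By induction the matching of $A'$ is strict in degree $j_0$. Since \eqref{mono} gives $\delta(A'_1U_{j_0})=\delta(U_{j_0})$, the space $U_{j_0}$ is either zero or all of $A'_{j_0}$.
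\end{proof}

\begin{proposition}\label{generic}
Fix $i\ge0$ and positive integers $e_1,\dots,e_r$ with $r\le n+1$. Let $A$ be the quotient of $S$ by general forms of degrees $e_1,\dots,e_r$. Then $A$ has normalized matching in degree $i$. Suppose also that two of the degrees equal $d\ge2$, and that at most $n-2$ of them equal $1$. Then $A_{2d-1}\ne0$, and the matching is strict if $i\le d-1$.
\end{proposition}

\begin{proof}
The regular sequences of the given degrees form an irreducible variety. Over it the spaces $A_i$ and $A_{i+1}$ form vector bundles, and multiplication by $S_1$ is a map of vector bundles. For fixed $u$ and $v$, the subspaces $U\subset A_i$ with $\dim U=u$ and $\dim A_1U\le v$ form a closed subset of a Grassmann bundle. Its image in the base is closed. So normalized matching in degree $i$ is an open condition, and so is its strict form.

It therefore suffices to treat the sequence $x_0^{e_1},\dots,x_{r-1}^{e_r}$. After deleting the variables with exponent $1$, its quotient is an algebra as in Lemma \ref{monomial}. Under the additional hypotheses, at least three variables remain and we may number them so that the first two have exponent $d$. Then $z_1^{d-1}z_2^{d-1}z_3$ is a nonzero element of degree $2d-1$, and Lemma \ref{monomial} gives strictness in the degrees claimed.
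\end{proof}

With this, Theorems \ref{A}, \ref{B} and \ref{C} are fully proved.

\end{document}
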